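# Torsion in the cohomology of instanton moduli spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $n$ be an integer $\ge 1$. A semistable bundle of rank 2 on the complex projective plane, with $c_1=0$ and $c_2=n$, has a curve of jumping lines of degree $n$. Le Potier and Tikhomirov [14] proved that this curve determines a general bundle when $n\ge4$. Their induction on $n$ rests on the boundary of the moduli space, a divisor ruled by lines on which its normal bundle has degree $-2$. We apply the same two tools, jumping lines and this boundary, to the topology of the moduli space.

Fix a line $L\subset\mathbb P^2$, and let $F_n$ be the moduli space of such bundles equipped with a trivialization on $L$. By Donaldson's theorem [8], $F_n$ is also the space of framed $SU(2)$-instantons of charge $n$ on $S^4$. The quotient
$$\mathcal I_n=F_n/SO(3)$$
is the moduli space of instantons, a manifold of dimension $8n-3$. Let $p\in H^4(\mathcal I_n;\mathbb Z)$ be the Pontryagin class of the bundle $F_n\to\mathcal I_n$. Up to a factor, it is the point class of Donaldson theory.

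Boyer, Hurtubise, Mann and Milgram [4] proved the conjecture of Atiyah and Jones [1]: the space $F_n$ has the homotopy type of $\Omega^3_0S^3$ through dimension $[n/2]-2$. Beyond the stable range, the integral homology is known only in fragments; see [3], and [11], [13] for charge 2. For monopoles the corresponding problem is solved. The moduli space of charge $n$ has the homology of the braid group on $2n$ strings [7], so it has no torsion at primes $>n$. We show that instantons behave very differently.

Put
$$\Gamma(x)=\exp\Big(-\sum_{j\ge1}\frac{x^j}{2j(2j+1)}\Big).$$
For $n=2m-1$, let $\gamma_n$ be the coefficient of $x^m$ in $\Gamma(x)^n$, and let $N_n$ be the numerator of $|\gamma_n|$.

| $n$ | 1 | 3 | 5 | 7 | 9 |
|---|---|---|---|---|---|
| $-\gamma_n$ | $\frac16$ | $\frac1{40}$ | $\frac{5\cdot 13}{9072}$ | $\frac{7\cdot281}{777600}$ | $\frac{3\cdot163}{492800}$ |

These are the error constants of Chebyshev's quadrature with equal weights [6]. Its nodes $t_1,\dots,t_n$ are defined by
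$$\sum_i t_i^j=\frac n2\int_{-1}^1t^j\,dt\qquad(1\le j\le n),$$
and for $j=n+1$ the two sides differ by $(n+1)\gamma_n$.

Our main result is the following.

**Theorem 1.1.** — *Let $n=2m-1$ be odd.*

(i) *In $H^*(\mathcal I_n;\mathbb Z)$ the class $p^{m-1}$ has infinite order, and $p^m$ has finite order $\nu_n$. The integer $\nu_n$ is a multiple of $N_n$, and its odd part divides $(n+1)!\,(3n+3)!\,\gamma_n$.*

(ii) *For every prime $\ell>n+2$ and every $d\le2n+1$,*
$$H_d(\mathcal I_n;\mathbb Z_{(\ell)})\simeq\begin{cases}\mathbb Z_{(\ell)}&\text{if }4\mid d,\\ \mathbb Z_{(\ell)}/N_n&\text{if }d=2n+1,\\0&\text{otherwise.}\end{cases}$$

Thus $\mathcal I_5$ has 13-torsion, $\mathcal I_7$ has 281-torsion and $\mathcal I_9$ has 163-torsion. The torsion also grows faster than any exponential.

**Corollary 1.2.** — *As $n$ runs through the odd integers,*
$$\liminf \nu_n^{1/n}\ge \frac4e,\qquad \limsup\frac{\log\nu_n}{n\log n}\ge\frac38 .$$

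By the upper bound in (i), $n\log n$ is the true order of growth for the odd part. This is a gauge-theoretic counterpart of the torsion explosion that Williamson [18] found for Schubert varieties. I know of no earlier result on the order of $p^m$, or on torsion of these spaces at large primes.

The same phenomenon occurs in the moduli space $U_n$ of stable bundles studied in [14]. Let $U_n^L\subset U_n$ be the open set where $L$ is not a jumping line. It is the complement of the inverse image of a hyperplane under the Barth morphism. Put $\Pi_n(z)=\prod_i(z-t_i)$.

**Theorem 1.3.** — *For odd $n\geq3$, the group $H^{2n-2}(U_n^L;\mathbb Z[\frac12])$ contains a torsion class whose order is a multiple of the numerator of $\Pi_n(1)$.*

These numerators are $19$ for $n=5$ and $11\cdot 83$ for $n=7$.

The finiteness of $\nu_n$ comes from a relation of Mumford's type. The Chern roots of the rank $n$ bundle $H^1(E(-1))$ satisfy Chebyshev's equations, so the vanishing of its Chern class $c_{n+1}$ says that $\gamma_np^m=0$ rationally. The difficulty is to prove that this relation cannot be divided by $N_n$.

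For this we compare charges $n$ and $n+1$ inside the space of torsion-free sheaves. After inverting 2, the degree $-2$ of the boundary allows us to split off the contribution of the singular sheaves. What remains in the first unstable degree is a single class, the $m$-th power of a class of charge 2. The top Chern class takes a unit value on it, and this gives the indivisibility.

The gluing along jumping lines used below goes back to Hurtubise [12]; see also [4] and [5]. The derivation of section 5 is the first of Baranovsky's operators [2]. Studying stabilization through a vanishing line for the relative groups is in the spirit of [10].

We do not treat even charges or the prime 2. We also do not prove that $N_n$ has a prime factor $>n+2$ for infinitely many $n$.

Section 2 contains the arithmetic of the numbers $\gamma_n$, and section 3 the geometry of framed sheaves. Sections 4 and 5 study the passage from one charge to the next. Theorem 1.1 is proved in section 6, and Theorem 1.3 in section 7. From section 3 on, coefficients are taken in $\Lambda=\mathbb Z[\frac12]$ unless others are indicated.

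## 2. Chebyshev's constants

The coefficient of $x^i$ in $\Gamma(x)^T$ is
$$g_i(T)=\sum_{\sum ja_j=i}\ \prod_j\frac{(-T)^{a_j}}{(2j(2j+1))^{a_j}\,a_j!}.\tag{2.1}$$
The table above follows from the recursion $2i\,g_i=-T\sum_{j=1}^i g_{i-j}/(2j+1)$. In this section $n=2m-1$. Then $\gamma_n=g_m(n)$, and Newton's identities give $\Pi_n(1)=\sum_{i<m}g_i(n)$.

**Lemma 2.1.** — *We have $v_2(g_i(n))=-v_2((2i)!)$. In particular $\gamma_n$ and $\Pi_n(1)$ are nonzero and have odd numerators.*

*Proof.* The integer $(2i)!/\prod(2j)^{a_j}a_j!$ counts the permutations with $a_j$ cycles of length $2j$. It is odd when $a_1=i$. In all other cases inversion acts on these permutations without fixed points, so it is even. Hence the term $a_1=i$ of (2.1) has strictly the smallest valuation. ∎

**Lemma 2.2.** — *We have $|\gamma_n|^{1/n}\to2/e$.*

*Proof.* The number $\gamma_n$ is the coefficient of $z^{-1}$ at infinity of
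$$z^n\Gamma(z^{-2})^n=\exp\Big(\frac n2\int_{-1}^1\log(z-t)\,dt\Big).$$
This function is holomorphic off $[-1,1]$. Its boundary values on the segment are $e^{nu(t)\pm in\pi(1-t)/2}$, where
$$u(t)=\tfrac12\big[(1+t)\log(1+t)+(1-t)\log(1-t)\big]-1 .$$
Put $\phi(s)=e^{nu(1-s)}$, a decreasing function on $[0,1]$ with $\phi(0)=(2/e)^n$. Contract the contour onto the segment, use the symmetry $t\mapsto-t$, and integrate by parts. Since $n$ is odd, we get
$$-\gamma_n=\frac2\pi\int_0^1\phi(s)\sin\frac{n\pi s}2\,ds=\frac4{n\pi^2}\Big[\phi(1)+\int_0^1(-\phi'(s))\Big(1-\cos\frac{n\pi s}2\Big)ds\Big].$$
The cosine is $\le0$ on $[1/n,3/n]$. So for $n\ge3$,
$$\frac4{n\pi^2}\big(\phi(1/n)-\phi(3/n)\big)\le-\gamma_n\le(2/e)^n.$$
Now $\phi(1/n)^{1/n}\to2/e$. Also $\phi(3/n)/\phi(1/n)\le e^{-2u'(1-3/n)}\to0$, because $u'=\operatorname{artanh}$. ∎

Let $\ell\ge5$ be a prime. Put $h=(\ell-1)/2$ and write $m=sh+i$ with $0\le i<h$. The polynomial $g_i$ has coefficients in $\mathbb Z_{(\ell)}$. We call $\ell$ *good* for $m$ if $n\,g_i(n)$ is an $\ell$-adic unit.

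**Lemma 2.3.** — (i) *If $\ell$ is good for $m$, then $v_\ell(\gamma_n)=-s-v_\ell(s!)$.*

(ii) *The prime $\ell$ is good for at least three quarters of the classes of $m$ modulo $h\ell$.*

*Proof.* (i) The terms of (2.1) with $a_h=s$ add up to
$$\frac{(-n)^s\,g_i(n)}{(\ell(\ell-1))^s\,s!},$$
which has the stated valuation.

Consider a term with $a_h=a<s$. For $j\ne h$ put $w_j=v_\ell(2j(2j+1))$. Then $j\ge(\ell-1)w_j+1$. This is clear if $w_j=0$. If $w_j=1$ we have $j\ge\ell$, and if $w_j\geq 2$ we have $j\ge(\ell^{w_j}-1)/2$. As $v_\ell(a_j!)\le a_j/(\ell-1)$, it follows that
$$\sum_{j\ne h}\big(a_jw_j+v_\ell(a_j!)\big)\le\frac{m-ah}{2h}<\frac{s-a+1}2\le s-a .$$
So this term has valuation $>-s-v_\ell(s!)$.

(ii) The residues of $m$ modulo $h$ and modulo $\ell$ are independent. The polynomial $g_i$ has degree $i$ and unit leading coefficient, and it vanishes at $0$ if $i\ge1$. For given $i$ there are therefore at most $\max(i,1)$ bad residues modulo $\ell$. Finally, $1+h(h-1)/2\le h\ell/4$. ∎

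**Proposition 2.4.** — *We have $\liminf N_n^{1/n}\ge4/e$ and $\limsup \log N_n/(n\log n)\ge3/8$.*

*Proof.* Let $D_n$ be the denominator of $\gamma_n$, so that $N_n=D_n|\gamma_n|$. Lemma 2.1 gives $D_n\ge2^{n+1}/(n+2)$. With Lemma 2.2, this proves the first assertion.

For the second, let $X$ be large and consider the primes $5\le\ell\le\sqrt X/\log X$. Each is good for a proportion at least $\frac34-o(1)$ of the integers $m\in(X,2X]$, uniformly in $\ell$. By averaging and Mertens' estimate, some $m$ in this interval satisfies
$$\sum_{\ell\text{ good}}\frac{\log\ell}{\ell-1}\ge\Big(\frac38-o(1)\Big)\log X .$$
For this $m$, Lemma 2.3 gives
$$\log D_n\ge\sum_{\ell\text{ good}}\Big\lfloor\frac{n+1}{\ell-1}\Big\rfloor\log\ell\ge\Big(\frac38-o(1)\Big)n\log n .$$
We conclude by Lemma 2.2. ∎

## 3. Framed sheaves

### 3.1. The space $G_n$

Let $W=\mathbb C^2$ and $K=SU(2)$. Let $G_n$ be the moduli space of torsion-free sheaves $E$ of rank 2 on $\mathbb P^2$ with $c_2=n$, equipped with an isomorphism $E|_L\simeq W\otimes\mathcal O_L$. We recall its description from [16, chapter 2] and [17, §3].

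It is a smooth connected variety of dimension $4n$. Its points are the isomorphism classes of quadruples $(A,B,I,J)$, where $A,B$ are endomorphisms of a space $V$ of dimension $n$, and $I:W\to V$, $J:V\to W$ are linear maps, subject to two conditions:

- $[A,B]+IJ=0$;
- no proper subspace of $V$ is invariant under $A,B$ and contains the image of $I$.

The spaces $V\simeq H^1(E(-1))$ form a $K$-equivariant bundle $V_n$. The universal sheaf $\mathcal E$ is the cohomology of a monad
$$V_n\boxtimes\mathcal O(-1)\longrightarrow(V_n\oplus V_n\oplus W)\boxtimes\mathcal O\longrightarrow V_n\boxtimes\mathcal O(1).\tag{3.1}$$

Let $V^0$ be the largest subspace of $\ker J$ invariant under $A$ and $B$. The quadruple induced on $V/V^0$ is that of $E^{**}$. The joint spectrum of $A,B$ on $V^0$ is the cycle of $E^{**}/E$ in $\mathbb C^2=\mathbb P^2\setminus L$.

We write $G_n^{(k)}$ for the locus $\dim V^0=k$, and $G_n^{\le k}$ for the open set $\dim V^0\le k$. Thus $G_n^{(0)}=F_n$.

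We have $G_1=\mathbb C^2\times T^*\mathbb P^1$ and $G_1^{(1)}=\mathbb C^2\times\mathbb P^1$. A projective line $P=\{\mathrm{pt}\}\times\mathbb P^1$ has intersection number $-2$ with the divisor $G_1^{(1)}$; compare [14, §10].

The groups $H^*(G_n;\mathbb Z)$ are free and vanish in odd degrees. By [17, §3],
$$\sum_{n,d}\operatorname{rk}H_d(G_n)\,t^dq^n=\prod_{j\ge1}\frac1{(1-t^{4j-4}q^j)(1-t^{4j-2}q^j)}.\tag{3.2}$$
The ring $H^*(G_n;\mathbb Z)$ is generated by the Chern classes of $V_n$ [15, Theorem 1.2].

### 3.2. Jumping lines and gluing

The eigenvalues of $A$ are the jumping lines of $E$ in the pencil $z_1=\text{const}$. In other words, $\det(z-A)$ is the restriction of Barth's curve to a line of the dual plane.

Let $\Delta=(a,b)$ denote the strip $a<\operatorname{Re}z<b$, where $a$ and $b$ may be infinite. We write $G_n(\Delta)$ or $G_n(a,b)$ for the open set where the spectrum of $A$ lies in $\Delta$. The same notation applies to subsets of $G_n$.

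**Lemma 3.1.** — *The inclusion $G_n^{\le k}(\Delta)\subset G_n^{\le k}$ is a weak homotopy equivalence.*

*Proof.* Choose $c\in\Delta$. For $0<t\le1$, the maps
$$(A,B,I,J)\mapsto(c+t(A-c),B,I,tJ)$$
preserve the strata and send $G_n(\Delta)$ into itself. For small $t$ they send any given compact set into $G_n(\Delta)$. ∎

**Lemma 3.2.** — *For disjoint strips $\Delta_1,\Delta_2$ there is a $K$-equivariant open embedding*
$$G_{n_1}(\Delta_1)\times G_{n_2}(\Delta_2)\longrightarrow G_{n_1+n_2},\qquad(E_1,E_2)\mapsto E_1*E_2 .$$
*Its image is the set where $A$ has $n_i$ eigenvalues in $\Delta_i$. The operation is associative and carries $V_{n_1}\oplus V_{n_2}$ to $V_{n_1+n_2}$. It satisfies $(E_1*E_2)^{**}=E_1^{**}*E_2^{**}$.*

*Proof.* On the direct sum of the two spaces put $A=A_1\oplus A_2$. Let $I,J$ have components $I_i,J_i$, and let $B$ have diagonal blocks $B_i$. The other two blocks are uniquely determined by
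$$A_iB_{ij}-B_{ij}A_j=-I_iJ_j ,$$
since the spectra are disjoint. Moreover $B_{ij}$ is a finite sum of terms $f(A_i)I_iJ_jg(A_j)$, with $f,g$ polynomials.

Every $A$-invariant subspace is the direct sum of its two components. The form of $B_{ij}$ then shows that the second condition of 3.1 holds for the sum if and only if it holds for both summands. It also shows that $V^0=V^0_1\oplus V^0_2$. The inverse map is the spectral decomposition of $A$. ∎

### 3.3. The strata

Let $Q_k=G_k^{(k)}$ be the scheme of length $k$ quotients of $\mathcal O_{\mathbb C^2}^2$. It is irreducible of dimension $3k$ [9].

**Lemma 3.3.** — (i) *We have $H^{6k}_c(Q_k)=\Lambda$ and $H_c^{6k-1}(Q_k)=0$. Extension by zero $H_c^*(Q_k(\Delta))\to H_c^*(Q_k)$ is an isomorphism.*

(ii) *The double dual $\rho:G_n^{(k)}(\Delta)\to F_{n-k}(\Delta)$ is a locally trivial fibration with fibre $Q_k(\Delta)$. The sheaves $R^i\rho_!\Lambda$ are constant.*

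*Proof.* (i) The quotients supported at $k$ distinct points form a smooth dense open set $Q^\circ$. It is a $(\mathbb P^1)^k$-bundle over the configuration space of $\mathbb C^2$, so its fundamental group is the symmetric group. Hence $H_c^{6k-1}(Q^\circ)=H_1(Q^\circ)=0$, since 2 is inverted.

The complement of $Q^\circ$ has real dimension $\le6k-2$. This gives the first two assertions. The third follows from Lemma 3.1 and the duality
$$H_c^{8k-d}(Q_k(\Delta))=H_d\big(G_k(\Delta),G_k^{\le k-1}(\Delta)\big).$$

(ii) The relative Quot scheme of the universal bundle on $F_{n-k}\times\mathbb C^2$ maps bijectively onto $G_n^{(k)}$. This map is a homeomorphism, because it is compatible with the maps to $F_{n-k}\times\operatorname{Sym}^k\mathbb C^2$, over which its source is proper.

For a polydisc $D\subset F_{n-k}$, the universal bundle is trivial on $D\times\mathbb C^2$ by Grauert's theorem. This gives local triviality. The group of holomorphic maps $\mathbb C^2\to GL_2$ is path connected, so the transition functions act trivially on $H_c^*(Q_k(\Delta))$. ∎

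### 3.4. The Chern classes of $V_n$

Let $x=-c_2(W)\in H^4(BK)$. Since $SO(3)$ acts freely on $F_n$ and 2 is inverted,
$$H^*(\mathcal I_n)=H_K^*(F_n),\qquad p=4x .$$

**Lemma 3.4.** — *In $H_K^*(F_n;\mathbb Q)$ we have $c(V_n)=\Gamma(x)^n$. If $n=2m-1$, the integer $(2m)!\,(6m)!\,\gamma_n$ annihilates $x^m$ in $H^*_K(F_n;\Lambda)$.*

*Proof.* Let $s_j$ denote the sum of the $j$-th powers of the Chern roots, and let $h$ be the hyperplane class of $\mathbb P^2$. From (3.1),
$$s_{j+2}(\mathcal E)=s_{j+2}(W)-(j+1)(j+2)\,s_j(V_n)\,h^2 ,$$
and $c_1(\mathcal E)=0$. Taking $j=0$ gives $c_2(\mathcal E)=nh^2-x$.

Over $F_n$ the sheaf $\mathcal E$ is a bundle of rank 2. So $s_{j+2}(\mathcal E)$ equals $2(x-nh^2)^{j/2+1}$ for even $j$, and vanishes for odd $j$. Therefore
$$(j+1)(j+2)\,s_j(V_n)=\begin{cases}(j+2)\,n\,x^{j/2}&j\text{ even},\\0&j\text{ odd}.\end{cases}\tag{3.3}$$
The formula for $c(V_n)$ follows.

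The class $(2m)!\,c_{2m}(V_n)$ is an integral combination of the products $\prod s_{\lambda_i}(V_n)$ with $\sum\lambda_i=2m$. Each integer $\prod(\lambda_i+1)(\lambda_i+2)$ divides $(6m)!$. By (3.3), we get
$$(2m)!\,(6m)!\,c_{2m}(V_n)=(2m)!\,(6m)!\,\gamma_n\,x^m .$$
The left side vanishes, as $V_n$ has rank $2m-1$. ∎

## 4. Adding an instanton

### 4.1. The relative groups

Fix an open ball $\omega\subset F_1(-1,0)$. Put
$$X_n=G_n(-1,\infty),\qquad\Sigma_n=\omega*G_{n-1}(0,\infty)\subset X_n,$$
with $\Sigma_0=\emptyset$. Define
$$\overline H_*(G_n)=H_*(X_n,\Sigma_n),\qquad\overline H_*(F_n)=H_*(X_n\cap F_n,\Sigma_n\cap F_n).$$
By Lemma 3.1 these are the relative groups of stabilization maps $G_{n-1}\to G_n$ and $F_{n-1}\to F_n$. They do not change if $\infty$ is replaced by $1$ in the definitions. We denote that variant by $(X'_n,\Sigma'_n)$.

Gluing makes $R=\bigoplus_nH_*(G_n)$ a ring. The classifying maps of the bundles $V_n$ embed it in the commutative ring $\bigoplus_nH_*(BU(n))$, because the Chern classes generate the cohomology. In particular the product does not depend on the choice of strips.

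The map $H_*(\Sigma_n)\to H_*(X_n)$ is multiplication by the class $\sigma$ of a point of $G_1$. It is split injective, since restriction in cohomology is surjective. Hence
$$\bigoplus_n\overline H_*(G_n)=R/\sigma R .$$
This is a free $\Lambda$-module, whose Poincaré series is (3.2) with the factor $1/(1-q)$ removed. Among the remaining monomials $t^dq^j$ in (3.2), only $t^2q$ and $t^4q^2$ have $d=2j$, and all the others have $d>2j$. Consequently
$$\overline H_d(G_n)=0\ \text{ for }d<2n,\qquad\operatorname{rk}\overline H_{2n}(G_n)=[n/2]+1 .\tag{4.1}$$

### 4.2. Splitting off the boundary

We also write $P\in H_2(G_1)$ for the class of the line $P$.

**Proposition 4.1.** — *For $n\ge1$ and $d\le2n$, the map*
$$\overline H_d(F_n)\oplus\overline H_{d-2}(G_{n-1})\longrightarrow\overline H_d(G_n),\qquad(\alpha,\xi)\mapsto\alpha+P\xi,$$
*is an isomorphism. Consequently $\overline H_d(F_n)=0$ for $d<2n$. The module $\overline H_{2n}(F_n)$ is zero for odd $n$, and is free of rank one for even $n$.*

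*Proof.* The consequences follow from the first assertion and (4.1). They are clear for $n=0$. We argue by induction, assuming them for all smaller charges.

Filter the chain complex $C_*(X_n,\Sigma_n)$ by the open sets $G_n^{\le k}$, and let $\operatorname{gr}_k(n)$ be the $k$-th quotient. By duality in the manifold $X_n\cap G_n^{\le k}$,
$$H_d(\operatorname{gr}_k(n))=H_c^{8n-d}\big((X_n\setminus\Sigma_n)\cap G_n^{(k)}\big).$$

We first compute these groups for $k\ge1$ and $d\le 2n+1$. By Lemma 3.2, the set $\Sigma_n\cap G_n^{(k)}$ consists of the sheaves $E\in G_n^{(k)}$ such that $E^{**}\in\Sigma_{n-k}$ and whose singular points satisfy $\operatorname{Re}z_1>0$. So $\rho$ maps it to $\Sigma_{n-k}\cap F_{n-k}$, with fibre $Q_k(0,\infty)$. Likewise $\rho$ maps $X_n\cap G_n^{(k)}$ to $X_{n-k}\cap F_{n-k}$, with fibre $Q_k(-1,\infty)$.

By Lemma 3.3, the two fibres have the same compactly supported cohomology. The Leray spectral sequence of the pair therefore reads
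$$E^2_{a,b}=\overline H_a\big(F_{n-k};H_c^{8k-b}(Q_k)\big)\Longrightarrow H_{a+b}(\operatorname{gr}_k(n)).$$
The terms with $b<2k$ or $b=2k+1$ vanish by Lemma 3.3. Those with $a<2(n-k)$ vanish by induction and the universal coefficient theorem. Hence integration along the fibres is an isomorphism
$$\operatorname{tr}:H_d(\operatorname{gr}_k(n))\xrightarrow{\ \sim\ }\overline H_{d-2k}(F_{n-k})\qquad(d\le2n+1).\tag{4.2}$$
For $k=0$ this is the identity. The same statement holds for all smaller charges and for the primed pairs.

Now place the line $P$ in $G_1(1,\infty)$. The cross product with a fundamental cycle of $P$, followed by gluing, defines the second component of a chain map
$$\Phi:C_*(X_n\cap F_n,\Sigma_n\cap F_n)\oplus C_{*-2}(X'_{n-1},\Sigma'_{n-1})\longrightarrow C_*(X_n,\Sigma_n).$$
The first component is the inclusion. The map $\Phi$ is filtered if we put the first summand in filtration $0$ and raise the filtration of the second by $1$. On the quotient of index $0$ it is the identity.

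On the quotient of index $k\geq 1$ it has the following description. Take the cross product with the image of $P$ in
$$H_2(G_1,F_1)=H^6_c(G_1^{(1)})=\Lambda,$$
which is $-2$. Then extend by zero along the open embedding
$$G^{(k-1)}_{n-1}(-1,1)\times G_1^{(1)}(1,\infty)\subset G_n^{(k)}.$$
This embedding commutes with the double dual maps to $F_{n-k}$. Integration along the fibres is compatible with products and with extension by zero. So, under the identifications (4.2), the map
$$H_{d-2}(\operatorname{gr}_{k-1}(n-1))\longrightarrow H_d(\operatorname{gr}_k(n))$$
is multiplication by $-2$ for $d\le2n+1$. In particular it is an isomorphism in this range.

The cones of the graded pieces of $\Phi$ therefore have no homology in degrees $\le2n+1$. The same is then true of the cone of $\Phi$, and the proposition follows. ∎

**Corollary 4.2.** — *For $d\le2n$ we have $H_d(F_n;\Lambda)\simeq H_d(\Omega_0^3S^3;\Lambda)$.*

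*Proof.* By the proposition, all stabilization maps from charge $n$ onwards are isomorphisms in degree $d$. For large charge we apply the theorem of [4] recalled in the introduction. ∎

We shall use two classical facts about the homotopy groups $\pi_i(S^3)$, which are finite for $i>3$. They have no $\ell$-torsion for $i<2\ell$, and $\pi_6(S^3)=\mathbb Z/12$. Since $\Omega^3_0S^3$ is an $H$-space, these facts give
$$\widetilde H_d(\Omega_0^3S^3;\mathbb Z_{(\ell)})=0\ \text{ for }0\le d<2\ell-3,\qquad H_3(\Omega^3_0S^3;\Lambda)=\mathbb Z/3 .\tag{4.3}$$

## 5. The first unstable class

Choose a generator $\alpha_m$ of $\overline H_{4m}(F_{2m})$, with $\alpha_0=1$. Consider the subring
$$\overline R=\bigoplus_n\overline H_{2n}(G_n)\subset R/\sigma R .$$
By Proposition 4.1, the products $P^i\alpha_m$ form a $\Lambda$-basis of $\overline R$.

**Proposition 5.1.** — *The element $\alpha_1^m$ belongs to $\Lambda\alpha_m$.*

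*Proof.* We construct a derivation of $\overline R$ whose kernel is spanned by the $\alpha_m$.

The line $V^0$ embeds $G_n^{(1)}$ in the bundle of lines of $V_n$. Let $Z_n$ be the closure of its image, a variety of dimension $4n-1$. The projection $q:Z_n\to G_n$ is proper. A point of $Z_n$ is a line invariant under $A,B$ and killed by $J$. Dividing by this line defines a morphism $q':Z_n\to G_{n-1}$.

For open sets $U'\subset U\subset G_n$, there is a Gysin map
$$q^!:H_d(U,U')\to H_{d-2}(q^{-1}U,q^{-1}U').$$
It is the composite of Poincaré duality on $U$, pullback in compactly supported cohomology, and cap product with $[Z_n]$. It is natural for inclusions of open sets. Put $\delta=q'_*q^!$.

Over an open set $G_a(\Delta_1)*G_b(\Delta_2)$, an eigenline of $A$ lies in one of the two summands. Hence over this set $Z_{a+b}$ is the disjoint union of the restrictions of $Z_a\times G_b$ and $G_a\times Z_b$, and $q'$ is compatible with gluing. It follows that $\delta$ is a derivation of $R$.

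The morphism $q'$ sends the pair $(q^{-1}X_n,q^{-1}\Sigma_n)$ to $(X_{n-1},\Sigma_{n-1})$. So $\delta$ is also defined on the relative groups, and gives a derivation of $\overline R$.

Since $q^{-1}(F_n)$ is empty, $\delta(\alpha_m)=0$. On the other hand $\delta(P)=-2$. Thus
$$\delta(P^i\alpha_m)=-2i\,P^{i-1}\alpha_m ,$$
and $\ker\delta=\bigoplus_m\Lambda\alpha_m$. The kernel of a derivation is a subring. ∎

The top Chern class $c_n(V_n)$ vanishes on $\Sigma_n$, where $V_n$ has a trivial summand. Evaluating it therefore defines a map
$$\varepsilon:\overline R\to\Lambda,$$
which is a ring homomorphism by the Whitney formula.

**Corollary 5.2.** — *The number $\varepsilon(\alpha_m)$ divides $\varepsilon(\alpha_1)^m$ in $\Lambda$.*

## 6. End of the proof

Let $n=2m-1$, and let $\zeta\in H_{4m-1}(F_n)$ be the boundary of $\alpha_m\in\overline H_{4m}(F_{n+1})$.

Let $\Bbbk$ be $\mathbb Q$, or $\mathbb Z_{(\ell)}$ for a prime $\ell>n+2$. In the second case $2\ell-3\geq 4m+3$. By Corollary 4.2 and (4.3), the reduced homology with coefficients in $\Bbbk$ vanishes in degrees $\le4m-2$ for $F_n$, and in degrees $\le4m$ for $F_{n+1}$. The exact sequence of the pair then gives
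$$\widetilde H_d(F_n;\Bbbk)=0\ \text{ for }d<4m-1,\qquad H_{4m-1}(F_n;\Bbbk)=\Bbbk\,\zeta\simeq\Bbbk .\tag{6.1}$$

Write $Y_K$ for the Borel construction of a $K$-space $Y$. Let $y\in H^{4m-1}(F_n;\mathbb Q)$ be the class with $y(\zeta)=1$. In the fibration $F_n\to(F_n)_K\to BK$, it transgresses to $\tau_mx^m$ for some $\tau_m\in\mathbb Q$.

Recall what this means. Regard the projection $(F_n)_K\to BK$ as a pair. A class in $H^{4m}(BK,(F_n)_K)$ restricts over a point of $BK$ to a class in
$$H^{4m}(\mathrm{pt},F_n)=H^{4m-1}(F_n).$$
The transgression of the latter class is the image of the former in $H^{4m}(BK)$.

### 6.1. Computation of the transgression

**Proposition 6.1.** — *We have $\varepsilon(\alpha_m)\,\tau_m=\pm\gamma_n$.*

*Proof.* We use rational coefficients. Take $r\ge2m+1$, so that $F_r$ and $F_{r+n}$ have no reduced homology in degrees $\le4m+2$. Consider the $K$-invariant pairs
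$$(\widehat Y,\widehat Y')=\big(G_{r+n},\ F_r(-\infty,0)*G_n(0,\infty)\big),\qquad(Y,Y')=(\widehat Y\cap F_{r+n},\ \widehat Y'\cap F_{r+n}).$$

Let $c\in H_K^{4m}(\widehat Y)$ be the component of degree $4m$ of
$$c(V_{r+n})\,\Gamma(x)^{-r}.$$
By Lemma 3.4 applied to $F_r$, its restriction to $\widehat Y'$ is $c_{2m}(V_n)$. This is zero, since $V_n$ has rank $2m-1$. Choose a lift $\tilde c\in H_K^{4m}(\widehat Y,\widehat Y')$. We evaluate it in two ways.

First, by Lemma 3.4 applied to $F_{r+n}$, the restriction of $c$ to $Y$ is $\gamma_nx^m$.

Second, fix $E_0\in F_{r-1}(-\infty,-1)$. The map $\iota:E\mapsto E_0*E$ sends $(X_{n+1},\Sigma_{n+1})$ to $(\widehat Y,\widehat Y')$. Forget the group action, so that $x$ becomes zero. Then $\iota^*\tilde c$ is a lift of $c_{n+1}(V_{n+1})$ to relative cohomology. Since $H_*(X_{n+1})\to\overline H_*(G_{n+1})$ is surjective, we obtain
$$\langle\tilde c,\iota_*\alpha_m\rangle=\varepsilon(\alpha_m).$$
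The class $\iota_*\alpha_m$ comes from $H_{4m}(Y,Y')$. Its boundary maps to $\zeta$ under the projection $Y'\to F_n$.

This projection and the map $Y\to\mathrm{pt}$ are equivariant. By the choice of $r$, they induce an isomorphism
$$H^{4m}(BK,(F_n)_K)\simeq H^{4m}_K(Y,Y').$$
Under it, the restriction of $\tilde c$ corresponds to a class whose image in $H^{4m}(BK)$ is $\gamma_nx^m$ and whose restriction over a point is $\pm\varepsilon(\alpha_m)y$. ∎

**Corollary 6.2.** — *The rational number $\tau_m/\gamma_n$ is a unit of $\Lambda$.*

*Proof.* By Proposition 6.1 and Corollary 5.2, it suffices to show that $\varepsilon(\alpha_1)$ is a unit.

The space $F_1$ is equivariantly homotopy equivalent to $SO(3)$. So $H_3(F_1)=\Lambda$, and a generator of $H^3(F_1)$ transgresses to a unit times $x$. By Proposition 4.1 there is an exact sequence
$$\Lambda\alpha_1\longrightarrow H_3(F_1)\longrightarrow H_3(F_2)\longrightarrow0 .$$
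By Corollary 4.2 and (4.3), $H_3(F_2)=\mathbb Z/3$. Hence the boundary of $\alpha_1$ is three times a generator, and $\tau_1$ is a unit times $1/3$. Since $\gamma_1=-1/6$, Proposition 6.1 shows that $\varepsilon(\alpha_1)$ is a unit. ∎

### 6.2. Proof of Theorem 1.1 and Corollary 1.2

By (6.1), the map $H^d(BK;\mathbb Q)\to H^d_K(F_n;\mathbb Q)$ is bijective for $d\le4m-2$. So $p^{m-1}$ has infinite order.

By Lemmas 2.1 and 3.4, the class $p^m$ has finite order $\nu_n$, and the odd part of $\nu_n$ divides $(n+1)!\,(3n+3)!\,\gamma_n$.

The class $\nu_nx^m\in H^{4m}(BK;\Lambda)$ vanishes on $(F_n)_K$. It therefore lifts to $H^{4m}(BK,(F_n)_K;\Lambda)$. Let $y'\in H^{4m-1}(F_n;\Lambda)$ be the restriction of a lift over a point. Rationally $y'=y'(\zeta)\,y$, and so
$$\nu_n=y'(\zeta)\,\tau_m\in\Lambda\gamma_n$$
by Corollary 6.2. As $N_n$ is odd and prime to the denominator of $\gamma_n$, it divides $\nu_n$. This proves (i).

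Let $\ell>n+2$. By (6.1), the homology spectral sequence of $(F_n)_K\to BK$ with coefficients in $\mathbb Z_{(\ell)}$ has very few terms in total degree $\le4m-1$. They are the groups $H_d(BK)$ and the group $\mathbb Z_{(\ell)}\zeta$. The only differential that affects them is the transgression
$$H_{4m}(BK;\mathbb Z_{(\ell)})\longrightarrow\mathbb Z_{(\ell)}\zeta ,$$
which is multiplication by $\pm\tau_m$. By (2.1), the denominator of $\gamma_n$ involves only primes $\le n+2$. So $\tau_m$ and $N_n$ generate the same ideal of $\mathbb Z_{(\ell)}$. This proves (ii).

Corollary 1.2 follows from (i) and Proposition 2.4. ∎

## 7. Stable bundles

We now prove Theorem 1.3. Let $n=2m-1\ge3$, and let $F_n^s\subset F_n$ be the open set of stable bundles, defined by $H^0(E)=0$. Then $U_n^L$ is the quotient of $F_n^s$ by a free action of $PGL_2$. Hence $H^*(U_n^L)=H_K^*(F_n^s)$.

**Lemma 7.1.** — *The complement $S=F_n\setminus F_n^s$ is irreducible of codimension $n-1$. Its class in $H_K^*(F_n;\mathbb Q)$ is $\Pi_n(1)\,x^{m-1}$.*

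*Proof.* The map $I$ is the connecting map $H^0(E|_L)\to H^1(E(-1))$, so $H^0(E)=\ker I$. As $I\neq0$, this kernel has dimension at most 1. Thus $S$ is the bijective image of the zero locus $\widetilde S\subset F_n\times\mathbb P^1$ of the section of $V_n\boxtimes\mathcal O(1)$ defined by $I$, where $\mathbb P^1$ is the space of lines in $W$.

Let $0\ne w\in\ker I$. The corresponding section $s$ of $E$ gives an extension
$$0\to\mathcal O\to E\to\mathfrak a\to0 ,$$
where $\mathfrak a$ is the ideal of a subscheme of length $n$ of $\mathbb C^2$, and the extension is split along $L$. Such extensions are classified by the spaces $\operatorname{Ext}^1(\mathfrak a,\mathcal O(-1))$ of dimension $n$, which form a vector bundle over the Hilbert scheme. So the fibres of $\widetilde S\to\mathbb P^1$ are irreducible. This map is $K$-equivariant, hence $\widetilde S$ is irreducible.

The derivative of $E\mapsto I(w)$ is the map $H^1(\mathcal End(E)(-1))\to H^1(E(-1))$ given by evaluation at $s$. On sheaves, this evaluation has image $\mathfrak aE$, of finite colength in $E$, and kernel isomorphic to $E$. Since $H^2(E(-1))=0$, the derivative is surjective.

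The section is therefore transverse, $S$ has codimension $n-1$, and $[S]$ is the direct image of $c_n(V_n\boxtimes\mathcal O(1))$. Equivariantly, the hyperplane class of $\mathbb P^1$ has square $x$. By Lemma 3.4, this direct image equals $\sum_{i<m}g_i(n)\,x^{m-1}$. ∎

By the lemma, the kernel of
$$H_K^{2n-2}(F_n;\Lambda)\longrightarrow H_K^{2n-2}(F_n^s;\Lambda)$$
is generated by $[S]$. Since $\Pi_n(1)\ne0$, the class $x^{m-1}$ has finite order $\nu$ on $F_n^s$. Then $\nu x^{m-1}=b[S]$ on $F_n$, for some $b\in\Lambda$.

By Theorem 1.1, $x^{m-1}$ is nonzero in $H_K^*(F_n;\mathbb Q)$. Hence $\nu=b\,\Pi_n(1)$. The numerator of $\Pi_n(1)$ is odd by Lemma 2.1, so it divides $\nu$. ∎
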